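\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[A hyperplane without the weak operator Daugavet property]
{A hyperplane of $C[-1,1]$ without the weak operator Daugavet property}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of Hamad's theorem that the Daugavet property does not imply the weak operator Daugavet property. The example is the space of continuous functions on $[-1,1]$ with $f(0)=f(-1)+f(1)$, and the proof works directly from the two definitions. It involves two fixed vectors, and we observe that over the reals one fixed vector can never suffice.
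\end{abstract}

\maketitle

\section{Introduction}

Scalars are real unless we say otherwise. A Banach space $X$ has the \emph{Daugavet property} when each operator $R\colon X\to X$ of rank one satisfies
\[
\|\mathrm{Id}+R\|=1+\|R\|.
\]
The geometry of such a space is described through the \emph{slices} of its unit ball,
\[
\operatorname{Slice}(B_X,x^*,\alpha):=\{x\in B_X : x^*(x)>1-\alpha\}
\qquad (x^*\in S_{X^*},\ \alpha>0).
\]
A typical result is the following one from \cite[Lemma~2.8]{KSSW}, which we need only in Section~3.

\begin{theorem}\label{thm:KSSW}
Let $X$ have the Daugavet property, let $E\subset X$ be a finite-dimensional subspace, and let $0<\eta<1$. Then each slice of $B_X$ contains a point $x$ with
\[
\|e+\lambda x\|\ge(1-\eta)(\|e\|+|\lambda|)\qquad\text{for all } e\in E,\ \lambda\in\mathbb R.
\]
\end{theorem}

Building on \cite{RTV}, Mart\'in and Rueda Zoca \cite{MRZ} defined the weak operator Daugavet property (WODP). They proved that it implies the Daugavet property, that it passes to projective tensor products, and that $C[0,1]$ has it. They also asked whether every space with the Daugavet property has it.

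Hamad \cite[Theorem~2.3]{H1} answered this in the negative, with a space obtained from an inductively chosen chain of finite-dimensional spaces of step functions. In \cite{H2} he found a space with the Daugavet property whose projective tensor square lacks it, which gives a second counterexample. Section~9 of that paper, which we know only in excerpt, also contains examples of the form $\operatorname{Lip}_0(M)$. It returns to the criterion on midpoints from \cite[Lemma~2.2]{H1}, and it takes the Daugavet property from the known theorem on Lipschitz spaces over geodesic metric spaces.

The purpose of this note is to prove Hamad's theorem with a hyperplane of $C[-1,1]$. The geometric idea is the one of \cite{H1}: the midpoints of two unit vectors are forced to be large at one point, although they can be small away from it. Our contribution is to produce this behaviour by a single linear relation between three point evaluations. No construction, approximation argument or intermediate criterion is then needed. The failure of the WODP comes down to writing one function and adding three inequalities, and the proof quotes no result. Afterwards we show that the number of fixed vectors in the argument is the least possible.

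\section{Failure of the weak operator Daugavet property}

We recall the property from \cite[Definition~5.2]{MRZ}.

\begin{definition}\label{def:WODP}
A Banach space $X$ has the \emph{WODP} if for all $x_1,\dots,x_n\in S_X$, $x'\in B_X$ and $\varepsilon>0$, each slice of $B_X$ contains a point $s$ for which some operator $T\colon X\to X$ satisfies
\[
\|T\|\le1+\varepsilon,\qquad \|Tx_i-x_i\|<\varepsilon\quad(1\le i\le n),\qquad \|Ts-x'\|<\varepsilon.
\]
\end{definition}

Throughout this section we work in the space
\[
X:=\{f\in C[-1,1] : f(0)=f(-1)+f(1)\}
\]
with the supremum norm. The next lemma is a special case of the known fact that the Daugavet property passes to closed subspaces of finite codimension \cite{KSSW}. To be self-contained, we include the classical argument for spaces of continuous functions (see \cite{D,FS}), which applies to $X$ unchanged.

\begin{lemma}\label{lem:DP}
The space $X$ has the Daugavet property.
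\end{lemma}

\begin{proof}
Let $R$ have rank one and let $0<c<\|R\|$. Take $g\in B_X$ with $\|Rg\|>c$. After changing the sign of $g$ if necessary, we have $Rg>c$ on an open interval $I$ that avoids $-1$, $0$ and $1$. Choose continuous functions $\varphi_n\colon[-1,1]\to[0,1]$ with pairwise disjoint supports in $I$, and points $t_n$ with $\varphi_n(t_n)=1$. Then
\[
g_n:=(1-\varphi_n)g+\varphi_n
\]
lies in $B_X$, since it agrees with $g$ at $-1$, $0$ and $1$. The functions $g_n-g$ are disjointly supported and have norm at most $2$, so $\sum_n|x^*(g_n-g)|\le2\|x^*\|$ for every $x^*\in X^*$. As $R$ has rank one, $\|Rg_n-Rg\|\to0$. Hence
\[
\|\mathrm{Id}+R\|\ge g_n(t_n)+(Rg_n)(t_n)\ge1+c-\|Rg_n-Rg\|\longrightarrow 1+c.
\]
Let $c\to\|R\|$. The reverse inequality is the triangle inequality.
\end{proof}

\begin{theorem}\label{thm:main}
The Banach space $X$ has the Daugavet property and fails the WODP.
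\end{theorem}

\begin{proof}
The first assertion is Lemma~\ref{lem:DP}. For the second, put
\[
f_1(t):=\min\{1,1-t\},\qquad f_2(t):=\min\{1,1+t\}.
\]
These functions take values in $[0,1]$. At the points $-1,0,1$ their values are $1,1,0$ and $0,1,1$, respectively, so $f_1,f_2\in S_X$. Suppose that $X$ has the WODP, and let $\varepsilon:=1/12$. Applying Definition~\ref{def:WODP} to the slice $\{f\in B_X: f(0)>1/2\}$, we obtain $s\in B_X$ with $s(0)>1/2$ and an operator $T\colon X\to X$ with
\[
\|T\|\le1+\varepsilon,\qquad
\|Tf_1-f_1\|<\varepsilon,\qquad
\|Tf_2-f_2\|<\varepsilon,\qquad
\|Ts+f_1\|<\varepsilon.
\]
Consider the pointwise minimum
\[
u:=\min\bigl\{1,\ f_1+\tfrac12,\ f_2+\tfrac12,\ s+\tfrac32\bigr\}.
\]
All four entries are at least $1/2$, so $u\ge1/2$. Moreover $u(-1)=u(1)=1/2$ and $u(0)=1$, so $u\in X$. We have
\begin{equation}\label{eq:u}
\|u-f_1\|\le\tfrac12,\qquad \|u-f_2\|\le\tfrac12,\qquad \|u-s\|\le\tfrac32.
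\end{equation}
Indeed, the upper bounds for these three differences are part of the definition of $u$, and each difference is at least $-1/2$ because $u\ge1/2$ and $f_1,f_2,s\le1$.

Let $v:=Tu$. By \eqref{eq:u} and the choice of $T$,
\begin{align*}
1-v(-1)&\le\|f_1-v\|\le\|f_1-Tf_1\|+\|T(f_1-u)\|\le\varepsilon+\tfrac12(1+\varepsilon),\\
1-v(1)&\le\|f_2-v\|\le\|f_2-Tf_2\|+\|T(f_2-u)\|\le\varepsilon+\tfrac12(1+\varepsilon),\\
1+v(0)&\le\|f_1+v\|\le\|f_1+Ts\|+\|T(u-s)\|\le\varepsilon+\tfrac32(1+\varepsilon).
\end{align*}
Since $v\in X$, the left-hand sides add up to $3$. The right-hand sides add up to $\frac52+\frac{11}{2}\varepsilon<3$, a contradiction.
\end{proof}

To compare with \cite{H1}: the functions $f_1,f_2$ and the radii in \eqref{eq:u} are modelled on the ones used there. The equation defining $X$ replaces the condition that is carried through the induction in that paper, and $u$ replaces its sequence $(q_n)$. Taking a minimum is the usual way to find a common point of balls in $C(K)$, and the use of such points as obstructions to operators goes back to Nachbin and Lindenstrauss; see \cite{L}.

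Since $C[-1,1]$ has the WODP \cite[Proposition~5.9]{MRZ}, Theorem~\ref{thm:main} also shows that the WODP, unlike the Daugavet property, is not inherited by closed hyperplanes.

The theorem holds for complex scalars too. In Lemma~\ref{lem:DP}, multiply $g$ by a scalar of modulus one and take real parts. In Theorem~\ref{thm:main}, use the slice $\{f\in B_X:\operatorname{Re}f(0)>1/2\}$, replace the last entry in the definition of $u$ by $\max\{\operatorname{Re}s,0\}+\frac12$, and take real parts on the left of the three final inequalities. Only the bound $\|u-s\|\le3/2$ needs a new reason. Where $\operatorname{Re}s\le0$ we have $u=1/2$, and elsewhere $|u-s|^2\le u^2+|s|^2\le2$.

\section{Operators fixing a single vector}

The proof above uses Definition~\ref{def:WODP} with $n=2$. We close by noting that no real counterexample can work with $n=1$. The reason is the standard Hahn--Banach extension of operators into $\ell^\infty_2$, which is isometric to $\ell^1_2$.

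\begin{theorem}
Let $Y$ be a real Banach space with the Daugavet property, and let $x_1\in S_Y$, $x'\in B_Y$ and $\varepsilon>0$. Then each slice of $B_Y$ contains a point $s$ for which some operator $T\colon Y\to Y$ satisfies $\|T\|\le1+\varepsilon$, $Tx_1=x_1$ and $Ts=x'$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:KSSW}, the slice contains a point $s$ with
\[
|a|+|b|\le(1+\varepsilon)\|ax_1+bs\|\qquad\text{for all }a,b\in\mathbb R.
\]
The functionals $ax_1+bs\mapsto a\pm b$ are therefore well defined, and they extend to $\psi_\pm\in Y^*$ of norm at most $1+\varepsilon$. Set
\[
Ty:=\frac{\psi_+(y)+\psi_-(y)}2\,x_1+\frac{\psi_+(y)-\psi_-(y)}2\,x'.
\]
Then $Tx_1=x_1$ and $Ts=x'$. Since $\frac12|p+q|+\frac12|p-q|=\max\{|p|,|q|\}$ for real $p,q$, we also get $\|Ty\|\le\max\{|\psi_+(y)|,|\psi_-(y)|\}\le(1+\varepsilon)\|y\|$.
\end{proof}

\end{document}
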